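\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\UST}{\mathsf{UST}}
\newcommand{\eps}{\varepsilon}

\title{Any noise gives the rotor walk range exponent one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textbf{p-rotor walk} on $\Z^2$, the rotor under the walker is reset to a
uniform direction with probability $p$ and is turned clockwise otherwise, and the
walker follows it. For $p=0$ and independent uniform initial rotors, Bou-Rabee and
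Peres recently proved that order $n^{2/3}$ sites are visited in $n$ steps. We show
that any amount of noise destroys this behavior. For every $p>0$ and any i.i.d.\
initial rotors, no site is visited more than $C\log^2 n$ times in the first $n$
steps, so the range is at least $n/(C\log^2 n)$. This holds for all uniform elliptic
locally Markov walks on $\Z^d$, with $\log n$ in place of $\log^2n$ when $d\ge3$.
We deduce it from a relaxation theorem on the torus: in a time of the order of the
cover time of simple random walk, the rotors become a uniform spanning tree up to a
small error in total variation. At later times the local times of the planar walk
converge to a Gaussian free field, whose variance is $\frac{p(2-p)}{2-2p+p^2}$ times
that for simple random walk.
\end{abstract}

\section{Introduction}

A rotor walk uses the edges at each vertex in cyclic order, while a random walk
chooses them independently. In the plane the two explore at very different rates.
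Simple random walk visits order $n/\log n$ sites in $n$ steps. For the clockwise
rotor walk with independent uniform initial rotors, Priezzhev, Dhar, Dhar and
Krishnamurthy \cite{PDDK} predicted order $n^{2/3}$. Florescu, Levine and Peres
\cite{FLP16} proved the lower bound. Bou-Rabee and Peres \cite{BPa} have now proved
the full prediction, together with recurrence and a shape theorem.

Huss, Levine and Sava-Huss \cite{HLS} interpolated between the two walks by making
the rotors unreliable. On $\Z$ they showed that the scaling limit is a doubly
perturbed Brownian motion; see \cite{KMP} for general Markovian stacks. They also
proposed the planar p-rotor walk, and asked for its recurrence and its scaling
limit. A basic issue behind both questions is which of the two extremes this walk
resembles. For small $p$ it obeys the rotor rule at nearly every step. One might
therefore expect it to remain in a region of radius $n^{1/3}$, as is predicted for
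once-reinforced walk with strong reinforcement (see \cite{BPb}). We prove that this
happens for no $p>0$.

Here is the model. Fix $d\ge2$, let $E=\{\pm e_1,\dots,\pm e_d\}$ and put $D=2d$. A
\emph{mechanism} is a doubly stochastic matrix $P$ indexed by $E$, all of whose
entries are positive. Given the position $X_n$ and the rotors $\rho_n:\Z^d\to E$, we
sample $\rho_{n+1}(X_n)$ from $P(\rho_n(X_n),\cdot)$, leave the other rotors
unchanged, and set
\[
X_{n+1}=X_n+\rho_{n+1}(X_n).
\]
These are the transitive, uniform and elliptic walks with local memory of
\cite{CGLL}. Let $\Pi$ be the matrix with all entries $1/D$. The \emph{planar
p-rotor walk} has $d=2$ and $P=p\Pi+(1-p)\mathsf{Rot}$, where $\mathsf{Rot}$ is the
clockwise quarter turn and $0<p\le1$.

Earlier work on such walks in dimension $d\geq2$ concentrates on two situations. In
the first the walk is a martingale. Chan, Greco, Levine and Li \cite{CGLL} proved
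invariance principles under this assumption, and Chan \cite{Chan23} proved
recurrence of the horizontal-vertical walk for a range of parameters. In the second
the rotors start from a uniform spanning tree or forest, which is a stationary, or
\emph{native}, environment \cite{CGLL,Chan19,KLS}. For $p<1$ the planar p-rotor walk
with i.i.d.\ rotors is in neither situation, and we know of no earlier lower bound on
its range with exponent above $2/3$. On finite graphs, Kaiser, Levine and Sava-Huss
\cite{KLS} identified the stationary law of the rotors, and found the mixing time for
the mechanism of simple random walk on the complete graph.

\subsection{Main results}

The walk starts at the origin $o$. We write $\ell_n(x)=\#\{0\le k<n:X_k=x\}$ for its
local times and $R_n=\{X_0,\dots,X_{n-1}\}$ for its range.

\begin{theorem}\label{thm:range}
For every mechanism on $\Z^d$ there is a constant $C$ with the following property.
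If the initial rotors are i.i.d., with any law, then almost surely for all large $n$
\[
\max_x\ell_n(x)\le\begin{cases}C\log^2n,&d=2,\\ C\log n,&d\ge3,\end{cases}
\qquad\text{and hence}\qquad
|R_n|\ge\begin{cases}n/(C\log^2n),&d=2,\\ n/(C\log n),&d\ge3.\end{cases}
\]
\end{theorem}

Thus the range exponent $\lim\log|R_n|/\log n$ of the planar p-rotor walk jumps from
$2/3$ at $p=0$ to $1$ at every $p>0$. Its maximal displacement is at least
$c\sqrt n/\log n$. The bounds on the local times have the best possible order, since
simple random walk attains them \cite{ET}.

Theorem \ref{thm:range} comes from a description of the walk on the torus
$\T=(\Z/L\Z)^d$, $L\ge3$. Put $V=\T\setminus\{o\}$ and
\[
g=\log L\quad(d=2),\qquad g=1\quad(d\ge3).
\]
Let $\mathcal T\subset E^V$ be the set of rotor configurations without directed
cycles. These are the spanning trees of $\T$ oriented toward $o$, and $\UST$ denotes
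the uniform law on them. Let $t_N$ be the time of the $N$th return to $o$.

\begin{theorem}\label{thm:torus}
For every mechanism and every $A>0$ there is a constant $C$ such that the following
holds for the walk on $\T$ with any i.i.d.\ initial rotors, whenever
$N\ge Cg\log L$.
\begin{enumerate}
\item[(a)] The law of $\rho_{t_N}|_V$ is within total variation distance $L^{-A}$ of
$\UST$.
\item[(b)] With probability at least $1-L^{-A}$,
$\ \max_{x}|\ell_{t_N}(x)-N|\le C\sqrt{Ng\log L}$.
\end{enumerate}
\end{theorem}

In particular, the walk covers the torus within $CL^2\log^2L$ steps when $d=2$, and
within $CL^d\log L$ steps when $d\ge3$. These are the orders for simple random walk
\cite[Chapter 11]{LP}. For that walk part (a) reflects the theorem of Aldous and
Broder \cite{Ald,Bro}, whose proof uses that the steps ignore the rotors.

Our last result identifies the fluctuations in part (b). For $p=1$ it is a
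consequence of the generalized Ray--Knight theorem \cite{EKMRS}.

\begin{theorem}\label{thm:gff}
Consider the planar p-rotor walk on $\T$, with $0<p\le1$ and any i.i.d.\ initial
rotors. Let $L\to\infty$ and $N/\log^2L\to\infty$. For every smooth function $f$ on
$(\mathbb R/\Z)^2$,
\[
\frac1{L^2}\sum_{x\in\T}\frac{\ell_{t_N}(x)-N}{\sqrt N}\,(-\nabla^2f)(x/L)
\ \xrightarrow{\ \mathcal D\ }\
\mathcal N\Big(0,\ 8\sigma_p^2\int|\nabla f|^2\Big),
\qquad \sigma_p^2=\frac{p(2-p)}{2-2p+p^2}.
\]
That is, modulo constants, $(\ell_{t_N}-N)/\sqrt{8\sigma_p^2N}$ converges to the
Gaussian free field in the sense of finite-dimensional distributions.
\end{theorem}

These results do not settle the two planar questions of \cite{HLS}. We prove neither
recurrence nor a scaling limit for the path on $\Z^2$.

The proof starts from a decomposition of the local time into a martingale and a
compensator, of the kind used in \cite{HP,HLS,Chan23}. On $\Z$ the compensator is
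determined by the position and the extrema of the walk. In higher dimensions it is a
sum over the current rotors, which is small if they resemble a uniform spanning tree
but can be of order $L$ in general. The argument now threatens to be circular. The
rotors can relax only where the walker has been many times, and to know that it goes
everywhere we must control the compensator.

We break the circle with a second, independent copy of the system, started in the
native environment. That copy can absorb extra particles and holes while remaining
under control. We show that the law of the \emph{sum} of the two local time fields
barely changes when a particle is passed from one copy to the other. By passing
particles, we exchange the initial rotors of the first copy for a spanning tree.

We rely on the least action principle \cite{DF,FLP10,BL}, and on the acyclicity
criterion of Friedrich and Levine \cite{FL}, of which Lemma \ref{lem:stack}(a)--(c)
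is a variant. Polynomial relations among commuting operators, as in Lemma
\ref{lem:defect}, were used by Dhar \cite{Dhar} for stochastic sandpiles. The theme
that a system has mixed once activity has reached every site also appears for
activated random walk \cite{LL}.

\begin{notation}
Positive constants $c,C$ depend only on $d$ and $P$, unless stated otherwise. We fix
$p\in(0,1)$ such that $P=p\Pi+(1-p)P'$ with $P'$ doubly stochastic. Functions on $V$
are extended by $0$ at $o$; in particular $\delta_o=0$. We write
$\|\cdot\|$ for the maximum norm and $\|\cdot\|_2$ for the Euclidean norm, and we put
\[
\nabla_e\varphi(x)=\varphi(x+e)-\varphi(x),\quad
|\nabla\varphi(x)|^2=\sum_e(\nabla_e\varphi(x))^2,\quad
Q\varphi(x)=\frac1D\sum_e\varphi(x+e).
\]
A quantity is \emph{negligible} if its absolute value is at most $L^Ce^{-cN/g}$. This
property survives square roots and multiplication by $L^C$ or by $N/g$. In proving
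that a probability is negligible we may, and will, assume that $N/(g\log L)$ exceeds
a large constant.
\end{notation}

Section \ref{sec:relax} proves relaxation on the torus, first in the native
environment and then in a general one. Section \ref{sec:main} derives the three
theorems, and Section \ref{sec:questions} lists some questions.

\section{Relaxation on the torus}\label{sec:relax}

We regard $o$ as a sink. Let $G$ be the inverse of $I-Q$ on $V$, that is, the Green
function of simple random walk killed at $o$. It is symmetric, and $G_z=G(\cdot,z)$
satisfies, for $z\in V$,
\begin{equation}\label{eq:green}
0\le G_z\le G(z,z)\le Cg,\qquad
\sum_{x\in\T}|\nabla G_z(x)|^2=2D\,G(z,z),\qquad QG_z(o)=1.
\end{equation}
The bound $Cg$ is the standard estimate for resistances on the torus
\cite[Chapter 10]{LP}. The second relation is summation by parts. The third says that
$G$ maps $(I-Q)\mathbf 1_V$ to $\mathbf 1_V$, and it implies $G_z(o+e)\le D$.

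Each $x\in V$ carries an independent \emph{stack} $(\xi_k(x))_{k\ge0}$, which is a
Markov chain with matrix $P$ started from the initial rotor. A particle configuration
is a vector $\eta\in\Z^V$; negative entries are holes. The $k$th \emph{toppling} of
$x$ adds $\delta_{x+\xi_k(x)}-\delta_x$ to the configuration. It is \emph{legal} if
the entry at $x$ was positive. Toppling each $x$ exactly $v(x)$ times adds
\[
\Delta v=\sum_{x\in V}\sum_{k=1}^{v(x)}\big(\delta_{x+\xi_k(x)}-\delta_x\big)
\]
and leaves the rotors $\Top(v)(x)=\xi_{v(x)}(x)$.

Almost surely every direction occurs infinitely often in every stack, so every legal
sequence is finite. The least action principle \cite{DF,FLP10,BL} states that all
maximal legal sequences have the same toppling counts $u$, and that $u$ is the least
$v\in\N^V$ with $\eta+\Delta v\le0$. We call $u$ the \emph{odometer} of $\eta$ and
$\Top(u)$ the \emph{final rotors}. For $n\in\N^V$, let $u^{[n]}$ be the counts
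obtained by first forcing $n(x)$ topplings at each $x$ and then toppling legally.
This is the least $v\ge n$ with $\eta+\Delta v\le0$.

For $y\in\T$, let $\mathcal F_y\subset E^V$ consist of the configurations all of
whose cycles pass through $y$. Thus $\mathcal F_o=\mathcal T$.

\begin{lemma}\label{lem:stack}
\begin{enumerate}
\item[(a)] If $U=\{v'>v\}$ is nonempty and $\Delta v'\ge\Delta v$ on $U$, then
$\Top(v')$ has a cycle.
\item[(b)] Suppose that a legal sequence topples every vertex of $V$, and ends in a
configuration with no positive entry outside $y\in\T$. Then that configuration is
nonnegative and the rotors lie in $\mathcal F_y$.
\item[(c)] If $u\ge n$ everywhere, or if $u^{[n]}>n$ everywhere, then $u^{[n]}=u$.
\item[(d)] If $u(x)=0$, then $u^{[\delta_x]}(x)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the stack entries at $x\in U$ with index in $(v(x),v'(x)]$. The sum of
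$\Delta v'-\Delta v$ over $U$ is at most minus the number of these entries that point
out of $U$. So none of them does, and the rotors $\Top(v')$ map $U$ into itself.

(b) A vertex that has toppled legally is nonnegative from then on. If the rotor at
$x$ points to $x'\notin\{o,y\}$, then $x'$ must topple after the last toppling of $x$,
since otherwise it would end up positive. The times of last toppling cannot increase
all the way around a cycle.

(c) The first case follows from minimality. In the second, (b) applied after the
forced topplings gives $\eta+\Delta u^{[n]}=0$ and $\Top(u^{[n]})\in\mathcal T$.
Hence $\Delta u^{[n]}\ge\Delta u$, and (a) gives $u^{[n]}\le u$. Minimality gives the
reverse inequality.

(d) Stabilize $\eta$ and then force one toppling at $x$. This creates a hole at $x$
and releases one particle, which moves legally until it reaches a hole or $o$. So $x$
does not topple again, and minimality gives $u^{[\delta_x]}(x)\le1$.
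\end{proof}

Next we decompose the toppling counts. For $\varphi:\T\to\mathbb R$ and $x\in\T$,
define functions on $E$ by
\[
\varphi_x(e)=\varphi(x+e)-Q\varphi(x),\qquad w^\varphi_x=\sum_{k\ge1}P^k\varphi_x .
\]
Both have mean zero. They are bounded by $C|\nabla\varphi(x)|$, because $P$ contracts
mean zero functions by the factor $1-p$. Since $P(\varphi_x+w_x^\varphi)=w_x^\varphi$,
when a toppling changes the rotor at $x$ from $e$ to $e'$ the quantity
\begin{equation}\label{eq:incr}
\varphi_x(e')+w^\varphi_x(e')-w^\varphi_x(e)
\end{equation}
has conditional mean zero. If the vertex to be toppled is always chosen as a function
of the past, the sum $M^\varphi$ of these quantities is a martingale. For $z\in V$ put
\[
M(z)=M^{G_z},\qquad H_\rho(z)=\sum_{x\in V}w_x^{G_z}(\rho(x)).
\]

\begin{lemma}\label{lem:decomp}
If such a sequence of topplings, with counts $v$, leads from $(\eta,\rho)$ to
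$(\eta',\rho')$, then
\begin{equation}\label{eq:decomp}
v=G(\eta-\eta')+M+H_\rho-H_{\rho'}.
\end{equation}
Moreover, for $r,s>0$,
\begin{equation}\label{eq:azuma}
\Pb\big[\text{at some time }\|v\|\le s\text{ and }\|M\|\ge r\big]
\le2|V|e^{-cr^2/(gs)}.
\end{equation}
\end{lemma}

\begin{proof}
A toppling at $x$ in direction $e'$ changes $\langle\varphi,\eta\rangle$ by
$\varphi_x(e')-(I-Q)\varphi(x)$. Sum over the topplings, telescope the terms
$w_x^\varphi$ in \eqref{eq:incr}, and take $\varphi=G_z$. This gives
\eqref{eq:decomp}. By Hoeffding's lemma,
\[
\exp\Big(\lambda M(z)-C\lambda^2\sum_xv(x)|\nabla G_z(x)|^2\Big)
\]
is a supermartingale for every real $\lambda$. When $\|v\|\le s$ the sum is at most
$Cgs$, by \eqref{eq:green}. Now \eqref{eq:azuma} follows from the maximal inequality
with $\lambda=\pm cr/(gs)$.
\end{proof}

\subsection{Native environment}

We first show that the compensator $H_\rho$ is small for almost all trees.

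\begin{lemma}\label{lem:tree}
Let $b:V\times E\to\mathbb R$ satisfy $\sum_eb(x,e)=0$ for every $x$, and
$\|b\|_2^2\le K/g$. Then, for a constant $C_K$,
\[
\frac1{|\mathcal T|}\sum_{\rho\in\mathcal F_y}\exp\Big(\sum_xb(x,\rho(x))\Big)\le
\begin{cases}C_K,&y=o,\\ C_K\,g,&y\ne o.\end{cases}
\]
Consequently, for all $y\in\T$ and $r>0$,
\begin{equation}\label{eq:treetail}
\#\{\rho\in\mathcal F_y:\|H_\rho\|>r\}\le L^Ce^{-r/g}\,|\mathcal T|.
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants may depend on $K$. Let $V'=V\setminus\{y\}$, and let $G'$ be
the inverse of $I-Q$ on $V'$. Put $\beta=e^b-1$, so that $|\beta|\le C|b|$ and
$|\beta-b|\le Cb^2$. Define an operator on functions supported in $V'$ by
\[
J\varphi(x)=-\frac1D\sum_e\beta(x,e)\nabla_e\varphi(x).
\]
By the directed matrix-tree theorem, the total weight $\sum\prod_xe^{b(x,\rho(x))}$
of the acyclic configurations on $V'$ is $D^{|V'|}\det_{V'}(I-Q+J)$. Likewise
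$|\mathcal T|=D^{|V|}\det_V(I-Q)$. If $y\ne o$, the rotor at $y$ contributes a bounded
factor, and
\[
\det\nolimits_{V'}(I-Q)\big/\det\nolimits_V(I-Q)=G(y,y)\le Cg.
\]
It therefore suffices to bound $\det(I+Y)$, where $Y=G'^{1/2}JG'^{1/2}$. Applying
$|1+\lambda|^2\le\exp(2\operatorname{Re}\lambda+|\lambda|^2)$ to the eigenvalues, and
then Schur's inequality, gives
\[
|\det(I+Y)|\le\exp\big(\operatorname{tr}Y+\tfrac12\|Y\|_{HS}^2\big).
\]

The operator $\nabla G'^{1/2}$ from $\ell^2(V')$ to $\ell^2(V'\times E)$ has norm at
most $\sqrt{2D}$. Up to sign, $Y$ is its composition with the operator that sends
$\delta_{(x,e)}$ to $D^{-1}\beta(x,e)G'^{1/2}\delta_x$. Hence
\[
\|Y\|_{HS}^2\le C\sum_{x,e}\beta(x,e)^2G'(x,x)\le Cg\|b\|_2^2\le C.
\]

For the trace, write $G'(x,x)-G'(x+e,x)=1+r(x,e)$, so that
\[
\operatorname{tr}Y=\frac1D\sum_{x\in V'}\sum_e\beta(x,e)\big(1+r(x,e)\big)
\le C\|b\|_2^2+C\|b\|_2\|r\|_2 .
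\]
It remains to check that $\|r\|_2^2\le Cg$. Let $a$ be the potential kernel of the
torus: $a(o)=0$, and $(Q-I)a$ equals $1-L^{-d}$ at $o$ and $-L^{-d}$ elsewhere. Then
\[
G(x,x')=a(x)+a(x')-a(x-x').
\]
In particular $0\le a\le Cg$. By symmetry $a(e)=1-L^{-d}$, and summation by parts
gives $\sum_x|\nabla a(x)|^2=2DL^{-d}\sum_xa(x)\le Cg$. For $y=o$ we get
$r(x,e)=-L^{-d}-\nabla_ea(x)$, which has the required norm. For $y\ne o$ we have
$G'=G-G_yG_y^{\top}/G(y,y)$. This adds to $r(x,e)$ the term
$\nabla_eG_y(x)\,G_y(x)/G(y,y)$, whose squared norm is at most $Cg$ by
\eqref{eq:green}.

Finally, take $b(x,e)=\pm w_x^{G_z}(e)/g$. Markov's inequality and a union bound over
$z$ give \eqref{eq:treetail}.
\end{proof}

The next lemma is a form of the stationarity of $\UST$ that tolerates holes.

\begin{lemma}\label{lem:dom}
Let the initial rotors have law $\UST$. For all $\zeta\in\Z^V$ and $\rho'\in E^V$,
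\[
\Pb\big[\text{there is }v\in\N^V\text{ with }\Delta v=\zeta,\ \Top(v)=\rho'\big]
\le1/|\mathcal T|.
\]
\end{lemma}

\begin{proof}
Let $\Pb^*$ be the law of independent stationary stacks indexed by $k\in\Z$. Extend
$\Delta$ and $\Top$ to $v\in\Z^V$, counting the entries with index in $(v(x),0]$
negatively. Lemma \ref{lem:stack}(a) holds with the same proof. Our stacks have the
law $\Pb^*$ conditioned on $\Top(0)\in\mathcal T$, an event of probability
$|\mathcal T|D^{-|V|}$. For fixed $v$, shifting each stack by $v(x)$ gives
\begin{multline*}
\Pb^*[\Top(0)\in\mathcal T,\ \Delta v=\zeta,\ \Top(v)=\rho']\\
=\Pb^*[\Top(-v)\in\mathcal T,\ \Delta(-v)=-\zeta,\ \Top(0)=\rho'].
\end{multline*}
By Lemma \ref{lem:stack}(a), the events on the right are disjoint for distinct $v$.
So their probabilities sum to at most $\Pb^*[\Top(0)=\rho']=D^{-|V|}$.
\end{proof}

\begin{proposition}\label{prop:native}
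Let the initial rotors have law $\UST$, and let $\eta\in\Z^V$ satisfy
$\|G\eta-N\|\le N/100$. Then its odometer satisfies $\|u-N\|\le N/10$ outside an event
of negligible probability. Moreover, the law of $\Top(u)$ is at negligible total
variation distance from $\UST$.
\end{proposition}

\begin{proof}
Stabilize $\eta$. If some vertex of $V$ has not toppled, add extra particles at the
neighbors of $o$ in cyclic order, stabilizing after each addition. Stop at the first
moment when every vertex has toppled, even if a particle is still moving. This moment
is almost surely finite. Let $j\ge0$ be the number of extra particles used, $v$ the
toppling counts, and $\rho'=\Top(v)$. If $j\ge1$, then $\min v=1$.

Let $\eta^{(j)}$ be $\eta$ plus the first $j$ extra particles. By \eqref{eq:green},
\[
\|G\eta^{(j)}-(N+j)\|\le N/100+C.
\]
By Lemma \ref{lem:stack}(b), there is $y\in\T$ with $\eta^{(j)}+\Delta v=\delta_y$ and
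$\rho'\in\mathcal F_y$. If $j=0$, we take $y=o$. For fixed $j$, $y$ and $\rho'$, this
outcome has probability at most $1/|\mathcal T|$ by Lemma \ref{lem:dom}. Summing over
these data and using \eqref{eq:treetail}, we get
\[
\Pb\Big[\|H_{\rho'}\|>\frac{N+j}{100}\Big]\le L^C\sum_{i\ge0}e^{-(N+i)/(100g)},
\]
which is negligible. By \eqref{eq:treetail} again, the initial rotors $\rho$ satisfy
$\|H_\rho\|\le N/100$ outside a negligible event. Next apply \eqref{eq:azuma} with
$s=2^{i+1}N$ and $r=2^iN/100$, for all $i\ge0$. Outside a negligible event,
$\|M\|\le\max(\|v\|,N)/100$ at all times.

When none of these events occurs, \eqref{eq:decomp} and $\|G_y\|\le Cg$ give
\[
\|v-(N+j)\|\le\frac{4(N+j)}{100}+\frac{\max(\|v\|,N)}{100}.
\]
This forces $\|v\|\le2(N+j)$, and then $\|v-(N+j)\|\le(N+j)/10$. In particular
$\min v>1$. So $j=0$ and $v=u$, which proves the first claim.

On the event $[\min u\ge1]$ we have $\Delta u=-\eta$ and $\Top(u)\in\mathcal T$. By
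Lemma \ref{lem:dom}, each tree occurs on this event with probability at most
$1/|\mathcal T|$. The complementary event is negligible, and the second claim follows.
\end{proof}

\subsection{General environment}

Put $\eps=1/1000$. The aim of this subsection is the following result for
deterministic initial rotors.

\begin{theorem}\label{thm:general}
Let $\eta\in\N^V$ and $\rho\in E^V$ satisfy $\|G\eta-N\|\le\eps N$ and
$\|H_\rho\|\le\eps N$. Let $u$ be the odometer of $\eta$ with initial rotors $\rho$.
Then, for every $\mathcal A\subset E^V$,
\[
\Pb\big[\|u-N\|\le N/2,\ \Top(u)\in\mathcal A\big]\ge\UST(\mathcal A)-L^Ce^{-cN/g}.
\]
\end{theorem}

Call stacks \emph{stationary} if their initial rotors are independent and uniform.
Fix $\mathcal A$. For a point $\omega=(\zeta,\tilde\zeta,n)\in(\Z^V)^3$, let $u$ and
$\tilde u$ be the odometers of $\zeta$ and $\tilde\zeta$ for two independent families
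of stationary stacks. We call these the first and second \emph{copies}. Define
\begin{align*}
F(\omega)&=\Pb\big[\|n+u+\tilde u-2N\|\le N/4,\ \Top(u)\in\mathcal A\big],\\
B(\omega)&=\Pb\big[\tilde u(x)=0\text{ or }n(x)+\tilde u(x)\ge3N/2
\text{ for some }x\in V\big].
\end{align*}
The coordinate $n$ will count forced topplings in both copies together. Note that $B$
involves only the second copy.

For $x\in V$ and $e\in E$, define commuting operators on functions of $\omega$ by
\begin{align*}
T_{x,e}\Phi(\omega)&=\Phi(\zeta+\delta_{x+e}-\delta_x,\ \tilde\zeta,\ n+\delta_x),\\
\tilde T_{x,e}\Phi(\omega)&=\Phi(\zeta,\ \tilde\zeta+\delta_{x+e}-\delta_x,\ n+\delta_x),\\
Z_x\Phi(\omega)&=\Phi(\zeta+\delta_x,\ \tilde\zeta-\delta_x,\ n),
\end{align*}
and let $Z_o=I$. The first two force a step in one copy, and $Z_x$ passes a particle
between the copies. Because the counter is shared,
\begin{equation}\label{eq:commute}
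Z_xT_{x,e}=Z_{x+e}\tilde T_{x,e}.
\end{equation}
Let $B^+=\sum_{x\in V}\sum_\Gamma Z_x\Gamma B$, where $\Gamma$ runs over the monomials
of degree less than $D$ in the operators $T_{x,e},\tilde T_{x,e}$, $e\in E$.

We now show that $x\mapsto Z_xF$ almost solves a discrete elliptic equation whose
coefficients are operators.

\begin{lemma}\label{lem:defect}
There are polynomials $q_e(t,\tilde t)$ in $t,\tilde t\in\mathbb R^E$, depending only
on $P$ and vanishing when all variables equal $1$, with the following property. Put
$q_{x,e}=q_e(T_{x,\cdot},\tilde T_{x,\cdot})$ and
\[
K_x=\frac1D\sum_e(I+q_{x,e})(Z_{x+e}-Z_x).
\]
Then $(K_xF)^2\le CB^+$ for every $x\in V$.
\end{lemma}

\begin{proof}
Let $\chi(t)=\det(I-P\operatorname{diag}(t))$. Changing one variable at a time, write
\[
\chi(t)-\chi(\tilde t)=\sum_e(t_e-\tilde t_e)\chi_e(t,\tilde t),
\]
where the polynomials $\chi_e$ satisfy
$\chi_e(\mathbf1,\mathbf1)=\partial_e\chi(\mathbf1)$. The eigenvalue $1$ of $P$ is
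simple, with constant left and right eigenvectors. So all entries of the adjugate
$\operatorname{adj}(I-P)$ equal one number $\kappa\ne0$, and
\[
\partial_e\chi(\mathbf1)=-\big(\operatorname{adj}(I-P)P\big)_{ee}=-\kappa.
\]
Define $q_e=-\tilde t_e\chi_e/\kappa-1$. By \eqref{eq:commute} we have
$Z_x(T_{x,e}-\tilde T_{x,e})=\tilde T_{x,e}(Z_{x+e}-Z_x)$, and therefore
\begin{equation}\label{eq:K}
K_x=-\frac1{D\kappa}\,Z_x\big(\chi(T_{x,\cdot})-\chi(\tilde T_{x,\cdot})\big).
\end{equation}

Let $F_e$ be defined like $F$, but with the initial rotor at $x$ in the first copy
equal to $e$. Then $\sum_{e'}P(e,e')T_{x,e'}F_{e'}$ is the probability of the event in
the definition of $F_e$ with $u$ replaced by $u^{[\delta_x]}$. Suppose that
$n(x)+\tilde u(x)<3N/2$. Then each of these two events requires the corresponding
odometer to exceed $N/4>1$ at $x$. By Lemma \ref{lem:stack}(d), each of them implies
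$u(x)\ge1$, and then $u^{[\delta_x]}=u$ by Lemma \ref{lem:stack}(c). Hence
\[
\Big|F_e-\sum_{e'}P(e,e')T_{x,e'}F_{e'}\Big|\le B .
\]
In other words, each coordinate of
$(I-P\operatorname{diag}(T_{x,\cdot}))(F_e)_{e\in E}$ is bounded by $B$. Multiply by
the adjugate matrix, whose entries are polynomials of degree less than $D$, and
average over $e$. This gives $|\chi(T_{x,\cdot})F|\le C\sum_\Gamma\Gamma B$.

In the second copy, a forced toppling at $x$ changes nothing unless $\tilde u(x)=0$.
Given the initial rotor at $x$, this event has probability at most $D\,B(\omega)$. So
the same bound holds for $\chi(\tilde T_{x,\cdot})F$. By \eqref{eq:K} we obtain
$|K_xF|\le CB^+$. Since also $|K_xF|\le C$, the lemma follows.
\end{proof}

The noise in the mechanism will make the operators $q_{x,e}$ small. Generate each
stack entry by tossing a coin. With probability $p$ the entry is a \emph{reset} and is
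uniform; otherwise it is drawn using $P'$. Cut the sequence
$\xi_1(x),\xi_2(x),\dots$ just before each reset. The result is a possibly empty
\emph{initial word} $W^\rho(x)$, followed by independent and identically distributed
\emph{regular words}. All word lengths have geometric tails. A regular word consists
of the single letter $e$ with probability $p/D$. An infinite string of regular words
has the law of the entries $\xi_1,\xi_2,\dots$ of a stationary stack.

For a family of words $W=(W(x))_{x\in V}$, let $|W|\in\N^V$ be the vector of lengths.
Let $\Delta W$ be the sum of $\delta_{x+e}-\delta_x$ over all $x$ and all letters $e$
of $W(x)$. Given $\theta\ge1$, a \emph{layer} is a family of independent words, each
the concatenation of a $\operatorname{Poisson}(\theta D/p)$ number of regular words.
For every $m$ we then have the following representation.
\begin{quote}
$(*)$\quad Stacks with initial rotors $\rho$ can be built from three independent
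parts: the initial words $W^\rho$, then $m$ independent layers, then the entries of
stationary stacks.
\end{quote}
With two independent layers $W,\tilde W$, define the averaging operator
\[
S\Phi(\omega)=\E\,\Phi\big(\zeta+\Delta W,\ \tilde\zeta+\Delta\tilde W,\
n+|W|+|\tilde W|\big).
\]
It commutes with all the operators above. We write $\alpha=(x,e)$ for elements of
$V\times E$.

\begin{lemma}\label{lem:layers}
For $0\le j\le m$, real coefficients $a(\alpha_1,\dots,\alpha_j)$ and bounded $\Phi$,
\[
\Big|\sum_{\alpha_1,\dots,\alpha_j}a(\alpha_1,\dots,\alpha_j)\,
S^mq_{\alpha_1}\cdots q_{\alpha_j}\Phi\Big|
\le(C/\theta)^{j/2}\,\|a\|_2\,(S^m\Phi^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
In a layer, the number $\nu$ of regular words at $x$ that consist of the single letter
$e$ is $\operatorname{Poisson}(\theta)$. It is independent of the numbers of all other
words, and each such word acts as $T_{x,e}$, or as $\tilde T_{x,e}$ in the second
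copy. For a Poisson variable,
\[
\E\,\psi(\nu+i)=\E\big[\theta^{-i}\nu(\nu-1)\cdots(\nu-i+1)\,\psi(\nu)\big].
\]
The weight multiplying $\psi(\nu)$ has mean $1$ and variance at most $C_i/\theta$.
Apply this to each monomial of $q_\alpha$. Since the coefficients of $q_\alpha$ sum to
zero, composing $S$ with $q_\alpha$ amounts to inserting in the expectation a weight
$h_\alpha$ with
\[
\E h_\alpha=0,\qquad\E h_\alpha^2\le C/\theta.
\]
This weight depends only on the words at the vertex of $\alpha$. Weights at different
vertices are independent, and there are $D$ weights at each vertex. Hence
\begin{equation}\label{eq:onelayer}
\E\Big(\sum_\alpha a_\alpha h_\alpha\Big)^2\le\frac C\theta\sum_\alpha a_\alpha^2 .
\end{equation}
Now use the $i$th factor of $S^m$ for $q_{\alpha_i}$, and call the resulting weights
$h^{(i)}_\alpha$. The sum in the lemma is the expectation of
\[
\sum a(\alpha_1,\dots,\alpha_j)\,h^{(1)}_{\alpha_1}\cdots h^{(j)}_{\alpha_j}
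\]
times the value of $\Phi$ at the point shifted by all the layers. The layers are
independent, so $j$ conditional applications of \eqref{eq:onelayer} bound the second
moment of this sum by $(C/\theta)^j\|a\|_2^2$. The Cauchy--Schwarz inequality
completes the proof.
\end{proof}

The following estimate is the heart of the argument. It makes no assumption about the
first copy.

\begin{proposition}\label{prop:transfer}
There is a constant $C_1$ such that, with $\theta=C_1g$, for all $m\ge1$ and $z\in V$,
\[
|S^m(Z_z-I)F|\le L^C\big(e^{-m}+(S^mB^+)^{1/2}\big).
\]
\end{proposition}

\begin{proof}
Put $\Lambda_x=Z_x-\frac1D\sum_eZ_{x+e}$. The operator-valued function
$z\mapsto Z_z-I$ vanishes at $o$, and $I-Q$ maps it to $\Lambda$. Hence
\[
Z_z-I=\sum_{x\in V}G(z,x)\Lambda_x\qquad(z\in\T).
\]
Substituting this in the definition of $K_x$ gives
\[
\Lambda_x=-K_x+\frac1D\sum_e\sum_{x'\in V}\nabla_eG_{x'}(x)\,q_{x,e}\Lambda_{x'}.
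\]
Iterating this identity $m$ times, we obtain
\begin{equation}\label{eq:expand}
Z_z-I=\sum_{j=0}^m\ \sum_{x\in V}\ \sum_{\alpha_1,\dots,\alpha_j}
a_j(\alpha_1,\dots,\alpha_j;x)\,q_{\alpha_1}\cdots q_{\alpha_j}K_x^{(j)}.
\end{equation}
Here $K_x^{(j)}=-K_x$ for $j<m$ and $K^{(m)}_x=\Lambda_x$. The coefficients are given
by $a_0(x)=G(z,x)$ and, writing $\alpha_j=(x',e)$, by
\[
a_j(\alpha_1,\dots,\alpha_j;x)
=\frac1D\,a_{j-1}(\alpha_1,\dots,\alpha_{j-1};x')\,\nabla_eG_x(x').
\]
Sum the squares first over $\alpha_1,\dots,\alpha_{j-1}$ and then over $\alpha_j$. By
\eqref{eq:green} and induction,
\[
\max_x\|a_j(\,\cdot\,;x)\|_2^2\le Cg\max_{x'}\|a_{j-1}(\,\cdot\,;x')\|_2^2
\le Cg^2(Cg)^j .
\]
Apply \eqref{eq:expand} to $S^mF$, and use Lemma \ref{lem:layers} for each fixed $j$
and $x$. If $C_1$ is large enough, the result is
\[
|S^m(Z_z-I)F|\le Cg\sum_{j=0}^me^{-j}\sum_{x\in V}
\big(S^m(K_x^{(j)}F)^2\big)^{1/2}.
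\]
For $j<m$ use Lemma \ref{lem:defect}, and for $j=m$ use $|\Lambda_xF|\le1$.
\end{proof}

From now on $\theta=C_1g$ and $m=\lfloor c_1N/g\rfloor$. The total length of $m$ layers
at a vertex is a sum of a $\operatorname{Poisson}(m\theta D/p)$ number of geometric
variables. We choose $c_1$ so small that, by Chernoff's bound, this length exceeds
$\eps N$ with probability at most $e^{-cN}$. Note that $e^{-m}$ is negligible.

To exchange the initial words of the two copies, we must keep the second copy within
the scope of Proposition \ref{prop:native}. A random order achieves this. For
$U\subset V$, let $W_U$ be the family $W$ with the words outside $U$ deleted.

\begin{lemma}\label{lem:order}
Let $\|H_\rho\|\le\eps N$ and $W=W^\rho$. Let $U$ be an independent uniform subset of
$V$ of a given size $i$. Then $\|G\Delta W_U\|\le2\eps N$ outside a negligible event.
\end{lemma}

\begin{proof}
First let $U$ contain each vertex independently with probability $s=i/|V|$. Fix $z$
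and put $\varphi=G_z$. Let $\Theta_x$ be the sum of $\varphi_x(e)$ over the letters
$e$ of $W(x)$. Then
\[
G\Delta W_U(z)=\sum_{x\in V}\mathbf1[x\in U]\,\Theta_x-\mathbf1[z\in U]\,|W|(z).
\]
Since $\Pi\varphi_x=0$, we have
\[
\E\Theta_x=\sum_{k\ge1}(1-p)^kP'^k\varphi_x(\rho(x))=w_x^\varphi(\rho(x)).
\]
So the first sum has mean $sH_\rho(z)$. Its terms are independent and are bounded by
$C|W|(x)\,|\nabla\varphi(x)|$, and $|W|(x)$ has a geometric tail. For
$\lambda=\pm c/g$ with $c$ small, the exponential moment of the centered sum at
$\lambda$ is therefore at most
\[
\exp\Big(C\lambda^2\sum_x|\nabla\varphi(x)|^2\Big)\le C.
\]
Hence a deviation of $\eps N/2$ has negligible probability, as does the event
$|W|(z)>\eps N/2$. Finally, condition on $|U|=i$. This is the most likely size, so the
conditioning costs at most a factor $|V|+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
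Let $\rho'$ and $\tau$ be independent with law $\UST$. Given them, let $W$, $W'$ and
$\tilde W$ be independent initial words for $\rho$, $\rho'$ and $\tau$ respectively.
For $U\subset V$ set
\[
\omega_U=\Big(\eta+\Delta W_{V\setminus U}+\Delta W'_U,\ \
\eta+\Delta W_U+\Delta W'_{V\setminus U}+\Delta\tilde W,\ \
|W|+|W'|+|\tilde W|\Big).
\]
Order $V$ uniformly at random, and let $U_i$ consist of the first $i$ vertices. Call
the data $(\rho',W,W',\text{order})$ \emph{good} if all the words of $W$ and $W'$ have
length at most $c_2N/g$, and if
\[
\|G\Delta W_{U_i}\|\le2\eps N,\qquad\|G\Delta W'_{V\setminus U_i}\|\le2\eps N
\qquad\text{for all }i.
\]
Here $c_2\le\eps$ is a small constant. By \eqref{eq:treetail} and Lemma
\ref{lem:order}, the data are good outside a negligible event. They are independent of
$(\tau,\tilde W)$.

\emph{Step 1: a path from $\omega_\emptyset$ to $\omega_V$.} Fix good data. We can go
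from $\omega_{U_i}$ to $\omega_{U_{i+1}}$ by passing at most $4c_2N/g$ single
particles between the copies. Each passage changes $G\tilde\zeta$ by at most $Cg$. If
$c_2$ is small, we obtain a path from $\omega_\emptyset$ to $\omega_V$ of length at
most $|V|N/g$, every point of which has the form
\[
\omega=\big(\zeta,\ \eta+\gamma+\Delta\tilde W,\ |W|+|W'|+|\tilde W|\big),
\qquad\|G\gamma\|\le5\eps N.
\]
The vector $\gamma$ is determined by the data.

\emph{Step 2: the second copy along the path.} We claim that the expectation of
$S^mB^+(\omega)$ over $(\tau,\tilde W)$ is negligible at each point of the path. There
are at most $C|V|$ terms in $B^+$. Each one changes $\gamma$ by a vector of
$\ell^1$-norm at most $2D$, and raises the counter by at most $D$. For the changed
vector $\gamma'$ we still have $\|G(\eta+\gamma')-N\|\le7\eps N<N/100$.

By $(*)$, the words $\tilde W$, the $m$ layers of the second copy and its stationary
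stacks together form stacks whose initial rotors $\tau$ have law $\UST$. Let
$\tilde u^*$ be the odometer of $\eta+\gamma'$ for these stacks. Let $\tilde n$ be the
total length of $\tilde W$ and the layers, and let $\tilde u$ be the odometer that
remains after these topplings are forced. By Proposition \ref{prop:native} and Lemma
\ref{lem:stack}(c), outside a negligible event,
\begin{equation}\label{eq:second}
\tilde n\le2\eps N,\qquad\|\tilde u^*-N\|\le N/10,\qquad\tilde n+\tilde u=\tilde u^*.
\end{equation}
The other contributions to the counter are $|W|$, $|W'|$, the layers of the first
copy, and at most $D$. Outside a negligible event they total at most $4\eps N$. So the
event in the definition of $B$ fails, and the claim follows.

Apply Proposition \ref{prop:transfer} to each step of the path, and use Jensen's
inequality for the square root. Averaging over the data, we find that
\begin{equation}\label{eq:ends}
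\E\,S^mF(\omega_\emptyset)-\E\,S^mF(\omega_V)\quad\text{is negligible.}
\end{equation}

\emph{Step 3: the two ends.} At both ends \eqref{eq:second} holds, with
$\gamma'=\gamma$, outside a negligible event.

At $\omega_V$, by $(*)$, the first copy stabilizes $\eta$ with initial rotors $\rho'$,
after forcing the topplings in $W'$ and in $m$ layers. Since $\rho'$ has law $\UST$,
Proposition \ref{prop:native} applies to this copy as well. Outside a negligible
event the forcing changes nothing, and the unforced odometer $u^*$ satisfies
$\|u^*-N\|\le N/10$. The sum in the definition of $F$ is then $u^*+\tilde u^*+|W|$,
which is within $N/4$ of $2N$. The final rotors have law $\UST$ up to a negligible
error. Hence
\begin{equation}\label{eq:lower}
\E\,S^mF(\omega_V)\ge\UST(\mathcal A)-L^Ce^{-cN/g}.
\end{equation}

At $\omega_\emptyset$ the first copy stabilizes $\eta$ with initial rotors $\rho$. Let
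$n_1$ count its forced topplings, so that $n_1\le2\eps N$ outside a negligible event.
In the notation of the theorem, the sum in the definition of $F$ is
$u^{[n_1]}+\tilde u^*+|W'|$. If this sum is within $N/4$ of $2N$, then
\eqref{eq:second} gives $\|u^{[n_1]}-N\|\le N/2$. In particular $u^{[n_1]}>n_1$
everywhere, so $u^{[n_1]}=u$ by Lemma \ref{lem:stack}(c), and the final rotors are
$\Top(u)$. Therefore
\[
\E\,S^mF(\omega_\emptyset)\le
\Pb\big[\|u-N\|\le N/2,\ \Top(u)\in\mathcal A\big]+L^Ce^{-cN/g}.
\]
Together with \eqref{eq:ends} and \eqref{eq:lower}, this proves the theorem.
\end{proof}

\section{Range and scaling limit}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Constants may now depend on $A$. Give the origin a stack too, and let
$\eta=\sum_{k=1}^N\delta_{o+\xi_k(o)}$. The walk up to time $t_N$ stabilizes $\eta$
legally, one particle at a time. Hence $\ell_{t_N}=u$ and $\rho_{t_N}=\Top(u)$ on $V$,
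while $\ell_{t_N}(o)=N$. The vector $\eta$ is independent of the stacks on $V$.

Let $\varphi=G_z$. By \eqref{eq:green},
\[
G\eta(z)-N=\sum_{k=1}^N\varphi_o(\xi_k(o)),\qquad|\varphi_o|\le D.
\]
By \eqref{eq:incr}, this is a martingale with bounded increments plus a bounded term.
So Azuma's inequality gives $\|G\eta-N\|\le C\sqrt{N\log L}$ with probability at least
$1-L^{-A-3}$.

Let $\mu$ be the law of an initial rotor, let $\pi$ be uniform on $E$, and put
$\psi=\sum_{k\ge1}(\mu P^k-\pi)$. This is a bounded function on $E$ with sum zero. The
sum $\sum_{x\in\T}\varphi(x+e)$ does not depend on $e$, so
\begin{equation}\label{eq:mean}
\E H_{\rho_0}(z)=\sum_e\psi(e)\sum_{x\in V}\varphi(x+e)=-\sum_e\psi(e)\varphi(o+e).
\end{equation}
This is bounded by a constant. Hoeffding's inequality and \eqref{eq:green} now give
$\|H_{\rho_0}\|\le C\sqrt{g\log L}$ with probability at least $1-L^{-A-3}$.

If $N/(g\log L)$ is large enough, these two bounds imply the hypotheses of Theorem
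\ref{thm:general}. Applying that theorem conditionally on $\eta$ and $\rho_0$ proves
(a), with error at most $L^{-A-2}$. Taking $\mathcal A=E^V$ shows that $\|u\|\le3N/2$
outside an event of probability at most $L^{-A-2}$. By (a) and \eqref{eq:treetail},
$\|H_{\Top(u)}\|\le Cg\log L$ outside an event of probability at most $L^{-A-1}$. By
\eqref{eq:azuma} with $s=3N/2$, we have $\|M\|\le C\sqrt{Ng\log L}$ outside a further
event of probability at most $L^{-A-2}$. Inserting these bounds in \eqref{eq:decomp}
proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Take $L=2n+1$. The first $n$ steps on $\Z^d$ stay in $[-n,n]^d$, which projects
bijectively onto $\T$. So their projection has the law of the first $n$ steps of the
walk on $\T$, and has the same local times. Apply Theorem \ref{thm:torus} with $A=2$
and $N=\lceil C'g\log L\rceil$, where $C'$ is large. With probability at least
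$1-L^{-2}$, all the local times at time $t_N$ lie in $[N/2,3N/2]$. Then
$t_N\ge NL^d/2>n$, and so $\max_x\ell_n(x)\le3N/2$. The Borel--Cantelli lemma gives
the bound on the local times. The bound on the range follows from
$n\le|R_n|\max_x\ell_n(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gff}]
Here $p$ is the parameter of the planar walk, and constants may depend on $f$. Put
$\varphi(x)=f(x/L)$ and $\ell=\ell_{t_N}$. Sum \eqref{eq:incr} over all the steps up
to $t_N$, including those from $o$. The path is closed and $(I-Q)\varphi$ has sum
zero, so as in Lemma \ref{lem:decomp},
\begin{equation}\label{eq:closed}
\sum_{x\in\T}(\ell(x)-N)(I-Q)\varphi(x)
=M^\varphi+\sum_{x\in\T}w_x^\varphi(\rho_0(x))-\sum_{x\in\T}w_x^\varphi(\rho_{t_N}(x)).
\end{equation}
We have $(I-Q)\varphi(x)=\frac14L^{-2}(-\nabla^2f)(x/L)+O(L^{-4})$. By Theorem
\ref{thm:torus}(b), the left side of \eqref{eq:closed}, divided by $\sqrt N$, differs
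by $o(1)$ in probability from one quarter of the sum in the theorem.

Next, $|w_x^\varphi|\le C/L$. The first sum on the right has bounded variance, and it
has mean zero by the computation in \eqref{eq:mean}. The second is $O(\sqrt g)$ in
probability, by Theorem \ref{thm:torus}(a) and Lemma \ref{lem:tree} with
$b=\pm w^\varphi/\sqrt g$. Both are $o(\sqrt N)$.

It remains to treat $M^\varphi$, whose increments are $O(1/L)$. Let
$s_x(e)=O(L^{-2})$ be the variance of \eqref{eq:incr} given the old rotor $e$. The
predictable quadratic variation is
\[
\sum_{x\in\T}\sum_{0\le k<\ell(x)}s_x(\xi_k(x)).
\]
By Theorem \ref{thm:torus}(b), $\ell(x)=(1+o(1))N$ uniformly in $x$, in probability.
Apply Azuma's inequality to each stack and each length between $N/2$ and $2N$. It
follows that every direction occurs $(1+o(1))N/4$ times in each inner sum, uniformly
in $x$. With inner products in $L^2(\pi)$, the $\pi$-average of $s_x$ is
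\[
\langle\varphi_x+w_x^\varphi,\varphi_x+w_x^\varphi\rangle
-\langle w_x^\varphi,w_x^\varphi\rangle
=\langle\varphi_x,\varphi_x\rangle+2\sum_{k\ge1}\langle\varphi_x,P^k\varphi_x\rangle.
\]
Now $\varphi_x(e)=L^{-1}\nabla f(x/L)\cdot e+O(L^{-2})$. On linear functions of $e$,
the matrix $P$ acts as $1-p$ times a quarter turn. So the average equals
\[
\frac{|\nabla f(x/L)|^2}{2L^2}\Big(1+2\sum_{k\ge1}(1-p)^k\cos\frac{k\pi}2\Big)+O(L^{-3}).
\]
The expression in parentheses is
\[
\frac{1-(1-p)^2}{1+(1-p)^2}=\sigma_p^2.
\]
Thus the quadratic variation of $M^\varphi/\sqrt N$ converges in probability to
$\frac12\sigma_p^2\int|\nabla f|^2$. A martingale whose increments tend to zero
uniformly, and whose predictable quadratic variation converges in probability to a
constant, is asymptotically normal with that variance \cite[Corollary 3.1]{HH}. We
apply this to the martingale stopped at $t_N\wedge2NL^2$, which equals $t_N$ with
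probability tending to one. Multiplying by $4$ completes the proof.
\end{proof}

\section{Recurrence and sharp constants}\label{sec:questions}

\paragraph{The infinite lattice.}
Our method gives information once every site has been visited many times. Recurrence
is decided earlier, while most of the lattice is still unvisited. The method also
treats all i.i.d.\ initial laws alike, whereas one expects recurrence to depend on
that law. The planar questions of \cite{HLS} thus require a further idea. The
following two problems seem closer at hand.

\medskip\noindent\textbf{Question 1}: For the planar p-rotor walk with uniform initial
rotors, is $|X_n|\le n^{1/2+o(1)}$? Together with Theorem \ref{thm:range}, this would
show that the exponent of the maximal displacement is $1/2$.

\medskip\noindent\textbf{Question 2}: For $d\ge3$, is the range linear for every
mechanism and all i.i.d.\ initial rotors?

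\paragraph{The cover time.}
Simple random walk covers the two-dimensional torus at time
$(\frac4\pi+o(1))L^2\log^2L$ \cite{DPRZ}. Theorem \ref{thm:gff} suggests how the
constant depends on $p$.

\medskip\noindent\textbf{Question 3}: Is the cover time of the planar p-rotor walk
asymptotic to $\frac4\pi\sigma_p^2L^2\log^2L$ for every $p\in(0,1)$?

\begin{thebibliography}{99}\small
\bibitem{Ald} D. Aldous. The random walk construction of uniform spanning trees and
uniform labelled trees. \emph{SIAM J. Discrete Math.} 3, 1990.
\bibitem{BL} B. Bond and L. Levine. Abelian networks I. Foundations and examples.
\emph{SIAM J. Discrete Math.} 30, 2016.
\bibitem{BPa} A. Bou-Rabee and Y. Peres. Eulerian walkers on $\Z^2$ have range
exponent $2/3$. arXiv:2608.23545, 2026.
\bibitem{BPb} A. Bou-Rabee and Y. Peres. Once-reinforced random walk on $\Z^d$ has
range exponent at least $d/(d+1)$. arXiv:2610.00090, 2026.
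\bibitem{Bro} A. Broder. Generating random spanning trees. \emph{Proc. 30th FOCS},
1989.
\bibitem{Chan19} S. H. Chan. Rotor walks on transient graphs and the wired spanning
forest. \emph{SIAM J. Discrete Math.} 33, 2019.
\bibitem{Chan23} S. H. Chan. Recurrence of horizontal-vertical walks. \emph{Ann. Inst.
Henri Poincar\'e Probab. Stat.} 59, 2023.
\bibitem{CGLL} S. H. Chan, L. Greco, L. Levine and P. Li. Random walks with local
memory. \emph{J. Stat. Phys.} 184, 2021.
\bibitem{DPRZ} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni. Cover times for Brownian
motion and random walks in two dimensions. \emph{Ann. of Math.} 160, 2004.
\bibitem{Dhar} D. Dhar. Some results and a conjecture for Manna's stochastic sandpile
model. \emph{Physica A} 270, 1999.
\bibitem{DF} P. Diaconis and W. Fulton. A growth model, a game, an algebra, Lagrange
inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino}
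49, 1991.
\bibitem{EKMRS} N. Eisenbaum, H. Kaspi, M. Marcus, J. Rosen and Z. Shi. A Ray--Knight
theorem for symmetric Markov processes. \emph{Ann. Probab.} 28, 2000.
\bibitem{ET} P. Erd\H os and S. J. Taylor. Some problems concerning the structure of
random walk paths. \emph{Acta Math. Acad. Sci. Hungar.} 11, 1960.
\bibitem{FLP10} A. Fey, L. Levine and Y. Peres. Growth rates and explosions in
sandpiles. \emph{J. Stat. Phys.} 138, 2010.
\bibitem{FLP16} L. Florescu, L. Levine and Y. Peres. The range of a rotor walk.
\emph{Amer. Math. Monthly} 123, 2016.
\bibitem{FL} T. Friedrich and L. Levine. Fast simulation of large-scale growth models.
\emph{Random Structures Algorithms} 42, 2013.
\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its
Application}. Academic Press, 1980.
\bibitem{HP} A. E. Holroyd and J. Propp. Rotor walks and Markov chains.
\emph{Contemp. Math.} 520, 2010.
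\bibitem{HLS} W. Huss, L. Levine and E. Sava-Huss. Interpolating between random walk
and rotor walk. \emph{Random Structures Algorithms} 52, 2018.
\bibitem{KLS} R. Kaiser, L. Levine and E. Sava-Huss. Locally Markov walks on finite
graphs. \emph{Random Structures Algorithms} 68, 2026.
\bibitem{KMP} E. Kosygina, T. Mountford and J. Peterson. Convergence of random walks
with Markovian cookie stacks to Brownian motion perturbed at extrema. \emph{Probab.
Theory Related Fields} 182, 2022.
\bibitem{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, second
edition. American Mathematical Society, 2017.
\bibitem{LL} L. Levine and F. Liang. Exact sampling and fast mixing of activated
random walk. \emph{Electron. J. Probab.} 29, 2024.
\bibitem{PDDK} V. B. Priezzhev, D. Dhar, A. Dhar and S. Krishnamurthy. Eulerian
walkers as a model of self-organized criticality. \emph{Phys. Rev. Lett.} 77, 1996.
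\end{thebibliography}

\end{document}
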